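\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\head}[2]{\par\vspace*{5pt}\noindent\textsc{#1} \emph{(#2)}\ }
\newcommand{\edef}{~\hfill$\diamond$\par\vspace*{4pt}}
\newcommand{\ethm}{~\hfill$\diamondsuit$\par\vspace*{4pt}}
\newcommand{\epf}{~\hfill$\bullet$\par\vspace*{4pt}}

\begin{document}

\title{The Embedding Capacity of Renewal Traffic\\ by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why should the best matching between two independent renewal streams, under a bounded delay, be governed by the renewal function? Marano, Matta, He and Tong characterized the matched fraction, called the embedding capacity, by proving ergodicity of a Markov chain and solving a Riemann--Hilbert problem for its invariant law. We obtain their theorem by counting. The pairs of points that meet the delay constraint split into disjoint hooks, one for each greedy match, and the expected content of a hook is given by the renewal density. Equating two counts yields the integral equation for the capacity. The proof uses neither the Markov chain nor complex analysis, and it does not require a finite variance. It also shows that the closed-form approximation of those authors is always a lower bound, bounds its error, and proves that their linear-system refinements increase to the exact capacity.
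\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{wo} nodes transmit at the epochs of independent point processes $\cS$ and $\cT$. A packet sent by the first node can be forwarded at any epoch of the second that follows it by at most $\Delta$, and each epoch carries at most one packet. What proportion of the epochs can be put to use? The largest possible proportion is the \emph{embedding capacity} $C^\ast$.

For identically distributed renewal processes of rate $\lambda$, the answer is due to Marano, Matta, He and Tong~\cite{MMHT}. Their Theorem~2 expresses $C^\ast$ exactly through an integral equation in the frequency domain. Their Theorems~3 and~4 truncate that equation to obtain approximations, the simplest being
\begin{equation}
C=\frac{\delta}{1+\dfrac{2}{\delta}\displaystyle\int_0^\delta m(t)\,dt},\qquad \delta=\lambda\Delta,
\label{eq:C}
\end{equation}
where $m$ is the renewal function at unit rate. This paper gives a short proof of the exact theorem and derives the approximations from it.

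\subsection{Summary of Results}

Let $\rho=m'$ be the renewal density. We show that $C^\ast=\int_0^\delta g(t)\,dt$, where
\begin{equation}
g(t)+\int_0^\delta\rho(|t-s|)\,g(s)\,ds=1\qquad\text{for almost every }t\in[0,\delta].
\label{eq:main}
\end{equation}
Each term counts pairs of points, one from each process, separated by a delay $t$. The right side is the rate of all such pairs. The term $g(t)$ is the rate of those that the greedy policy matches. The integral is the rate of those that it cannot match because one of the two points was already used, in a match of delay $s$.

The exact theorem of~\cite{MMHT} is the Fourier transform of~(\ref{eq:main}). We obtain it without two of the original hypotheses: that the interarrivals have a finite second moment, and that at least one match occurs almost surely. The approximations of~\cite{MMHT} turn out to come from orthogonal projections of $g$, which gives the sign of their errors and their convergence.

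\subsection{Related Work \& Organization}

The optimal policy is the Bounded Greedy Match (BGM) of Blum, Song and Venkataraman~\cite{Blum}. Its use for hiding flows in cover traffic, and the capacity for Poisson traffic, are studied in~\cite{VHT,HeTong}. The Poisson problem has reappeared as maximum matching in one-dimensional geometric graphs~\cite{Sentenac,Ameen}, where it is also treated by a Markov chain.

For general renewal traffic, the only proof we know is that of~\cite{MMHT}. It first shows that a chain describing BGM is positive Harris recurrent, by way of irreducibility, petite sets and a drift condition. It then eliminates the two tails of the invariant density by Sokhotski--Plemelj splitting, analytic continuation and Liouville's theorem. We replace the first stage by a short zero-one argument and subadditivity, and the second by double counting. The invariant density, which is the subject of the auxiliary Theorem~1 of~\cite{MMHT}, is not needed and is not studied here. No result of~\cite{MMHT} is assumed.

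The nearest relative of~(\ref{eq:main}) that we know is due to Vysotsky~\cite{Vysotsky}. For a walk that always jumps toward a single switching point, he convolves the two halves of an invariant measure with renewal measures and shows, by a theorem of Deny, that the sum is a multiple of Lebesgue measure. Several other ingredients are classical. Our hooks are analogous to the diagonal hooks of a Young diagram, and~(\ref{eq:main}) has the form of the equilibrium equation of potential theory~\cite{Spitzer}. The zero-one argument follows the usual probabilistic proof of the Choquet--Deny theorem. The Fourier transform of the renewal kernel goes back to Feller and Orey~\cite{FellerOrey}, and is used in~\cite{MMHT} to evaluate matrix entries. The projection argument is the Rayleigh--Ritz method.

Section~\ref{sec:form} fixes the model and Sect.~\ref{sec:char} states the results, which are proved in Sect.~\ref{sec:proofs}. Examples and conclusions are in Sects.~\ref{sec:ex} and~\ref{sec:concl}. Two supporting lemmas are proved in the appendices.

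\section{Problem Formulation}
\label{sec:form}

Let $\cS=(S_1,S_2,\dots)$ and $\cT=(T_1,T_2,\dots)$ be point processes on $(0,\infty)$. The interarrivals $X_i=S_{i+1}-S_i$ and $Y_j=T_{j+1}-T_j$ are positive and mutually independent, with a common density and a finite mean $1/\lambda$. The starting pair $(S_1,T_1)$ is independent of the interarrivals and otherwise arbitrary. We measure time in units of $1/\lambda$. The interarrival density $k$ then has mean one, and the delay bound becomes $\delta=\lambda\Delta>0$. Put $J=[0,\delta]$. The next two definitions restate those of~\cite{MMHT}.

\head{Definition 1}{Information flow}
\emph{A pair of indices $(i,j)$ is admissible if $T_j-S_i\in J$. A flow is a finite or infinite sequence of admissible pairs that is strictly increasing in both coordinates.}\edef

Monotonicity is no restriction, since sorting both sides of a one-to-one pairing preserves the delay constraint.

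\head{Definition 2}{Embedding capacity}
\emph{A policy selects a flow for each realization of $(\cS,\cT)$. If $\cW\subseteq\cS$ and $\cZ\subseteq\cT$ are the points it uses, its efficiency is
\[
\lim_{t\to\infty}\frac{N_\cW(t)+N_\cZ(t)}{N_\cS(t)+N_\cT(t)},
\]
where each $N(t)$ counts points in $(0,t]$. The embedding capacity $C^\ast$ is the supremum of the efficiency over the policies for which this limit exists almost surely.}\edef

The renewal density is $\rho=\sum_{n\ge1}k^{*n}$, the renewal function is $m(t)=\int_0^t\rho$, and the dispersion index $\gamma\in(0,\infty]$ is the variance of $k$. We use three textbook facts~\cite{Feller,Ross}.
\begin{itemize}
\item[(R1)] The function $m$ is finite and $m(t)/t\to1$. Almost surely, $N_\cS(t)/t\to1$ and $N_\cT(t)/t\to1$.
\item[(R2)] If $S_1$ and $T_1$ are independent with density $t\mapsto\int_t^\infty k$, then $\cS$ and $\cT$ are independent and stationary, and each has Lebesgue measure on $(0,\infty)$ as its mean measure. We call this the \emph{stationary start}.
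\item[(R3)] If $\gamma<\infty$, then $m(t)-t\to(\gamma-1)/2$. This is needed only for Corollary~1.
\end{itemize}

Functions on $J$ are extended by zero. We write $\langle\phi,\psi\rangle=\int\phi\bar\psi$, $\hat\phi(\nu)=\int\phi(t)e^{\ii2\pi\nu t}dt$, $K=\hat k$, and $\sinc t=\sin(\pi t)/(\pi t)$. For compactly supported $\phi,\psi\in L^2$, define
\[
(L\phi)(t)=\phi(t)+\int\rho(|t-s|)\,\phi(s)\,ds,\qquad B(\phi,\psi)=\langle L\phi,\psi\rangle=\langle\phi,L\psi\rangle .
\]
Since $\rho$ is locally integrable, Young's inequality shows that $B$ is well defined and is a bounded form on $L^2(J)$. Equation~(\ref{eq:main}) says that $Lg=1$ on $J$.

\section{Characterization of the Embedding Capacity}
\label{sec:char}

\subsection{Optimal Embedding Policy}

Order pairs of indices coordinatewise. If $(i,j')$ and $(i',j)$ are admissible, with $i\le i'$ and $j\le j'$, then so is $(i,j)$, because
\[
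0\le T_j-S_{i'}\le T_j-S_i\le T_{j'}-S_i\le\delta .
\]
Hence the admissible pairs in a quadrant $\{i>a,\ j>b\}$, if there are any, have a least element: combine one having the smallest $i$ with one having the smallest $j$.

Start from $(a_0,b_0)=(0,0)$. For $r\ge1$, let $(a_r,b_r)$ be the least admissible pair in $\{i>a_{r-1},\ j>b_{r-1}\}$, stopping if there is none. These \emph{greedy pairs} form the BGM flow. The \emph{hook} of a pair $(a,b)$ is
\[
\{(a,b)\}\ \cup\ \{(a,j):j>b\}\ \cup\ \{(i,b):i>a\},
\]
see Fig.~\ref{fig:hooks}. Let $M(s,t)$ be the greatest length of a flow whose $\cS$-points lie in $(s,t]$, and put $M(t)=M(0,t)$.

\begin{figure}[t]
\[
\begin{array}{c|cccc}
 & T_1=2.5 & T_2=3.5 & T_3=7.5 & T_4=8.5\\ \hline
S_1=1 & \boxed{1} & 1 & \cdot & \cdot\\
S_2=2 & 1 & \boxed{2} & \cdot & \cdot\\
S_3=3 & \cdot & 2 & \cdot & \cdot\\
S_4=5 & \cdot & \cdot & \boxed{3} & \cdot\\
S_5=6 & \cdot & \cdot & 3 & \boxed{4}
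\end{array}
\]
\caption{An example with $\delta=3$. Greedy pairs are boxed. Each admissible pair carries the number of the hook that contains it.}
\label{fig:hooks}
\end{figure}

\head{Lemma 1}{Greedy pairs and their hooks}

\noindent\emph{a) The number of greedy pairs $(a,b)$ with $S_a\le t$ is $M(t)$.}

\noindent\emph{b) Every admissible pair lies in the hook of exactly one greedy pair.}

\noindent\emph{c) Whether $(a,b)$ is greedy is determined by $S_1,\dots,S_a,T_1,\dots,T_b$.}\ethm

\noindent\emph{Proof.}
a) For any flow $(i_r,j_r)$, induction on $r$ gives $(a_r,b_r)\le(i_r,j_r)$.

b) Given an admissible $(i,j)$, take the last $r\ge1$ with $(a_r,b_r)\le(i,j)$. If both $i>a_r$ and $j>b_r$, then $(a_{r+1},b_{r+1})\le(i,j)$, a contradiction. So $(i,j)$ lies in the $r$th hook. The hooks are disjoint, since all those after the $r$th lie in $\{i>a_r,\ j>b_r\}$.

c) At each step, the set of candidates meets the rectangle $[1,a]\times[1,b]$ exactly when its least element lies there. Running the rule inside the rectangle therefore produces precisely the greedy pairs in the rectangle.\epf

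\subsection{Embedding Capacity in Terms of an Expected Count}

The following lemma, proved in Appendix~\ref{app:limit}, lets us choose the stationary start and work with expectations.

\head{Lemma 2}{Existence of the limit}
\emph{The capacity $C^\ast$ is a constant in $[0,1]$ that does not depend on the law of $(S_1,T_1)$, and BGM attains it almost surely. Under the stationary start, $\E[M(n)]/n\to C^\ast$.}\ethm

\subsection{Main Results}

\head{Theorem 1}{$C^\ast$ in the time domain}
\emph{Equation~(\ref{eq:main}) has a solution $g:J\to[0,1]$, and $C^\ast=\int_0^\delta g(t)\,dt$. Every solution in $L^2(J)$ has the same integral.}\ethm

We shall see that the solution is in fact unique. The next statement is Theorem~2 of~\cite{MMHT}, with its hypotheses reduced to those of Sect.~\ref{sec:form}.

\head{Theorem 2}{Exact value of $C^\ast$}
\emph{Among the Fourier transforms of square-integrable functions supported in $[-\delta/2,\delta/2]$, exactly one function $\Omega$ satisfies, for all real $f$,
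\begin{equation}
\Omega(f)+2\int\Omega(\nu)\,\Re\Big\{\frac{K(\nu)}{1-K(\nu)}\Big\}\,\delta\sinc[\delta(f-\nu)]\,d\nu
=\delta\sinc(\delta f)\,\frac{1-\Omega(0)}{2}.
\label{eq:freq}
\end{equation}
The embedding capacity is
\[
C^\ast=\frac{2\,\Omega(0)}{1+\Omega(0)}.
\]}\ethm

Theorems~3 and~4 of~\cite{MMHT} assert approximate equalities without quantifying them. To state precise versions, put
\[
w(\nu)=1+2\,\Re\Big\{\frac{K(\nu)}{1-K(\nu)}\Big\}=\frac{1-|K(\nu)|^2}{|1-K(\nu)|^2}\quad(\nu\ne0),
\qquad \kappa=\inf_{\nu\neq0}w(\nu).
\]
Because $k$ is a density, $|K(\nu)|<1$ and $w(\nu)>0$ for $\nu\ne0$. Also put
\[
q(t)=1+m(t)+m(\delta-t),\qquad q_0=\frac1\delta\int_0^\delta q(t)\,dt,
\]
so that the closed form~(\ref{eq:C}) is $C=\delta/q_0$.

\head{Theorem 3}{Approximation of $C^\ast$}
\emph{The constant $\kappa$, which does not depend on $\delta$, is positive, and
\begin{equation}
0\le C^\ast-C\le\frac{1}{\kappa\,q_0^2}\int_0^\delta[q(t)-q_0]^2\,dt .
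\label{eq:error}
\end{equation}
Moreover, $C^\ast=C$ if and only if $q$ is constant on $J$.}\ethm

The scaling law proved in~\cite{MMHT} for the approximation $C$ now carries over to the capacity itself.

\head{Corollary 1}{Scaling law for $C^\ast$}
\emph{As $\delta\to0$, $C^\ast/C\to1$. If $\gamma<\infty$, then as $\delta\to\infty$ we have $C^\ast-C=o(1/\delta)$ and $1-C^\ast\sim\gamma/\delta$.}\ethm

Finally, let $I_0=1$ and $I_h=0$ for $h\ne0$. For $N\ge0$, the matrix $\bA$ of~\cite{MMHT}, in its frequency-domain form, has entries
\begin{equation}
A_{hl}=\frac\delta2\,I_hI_l+\delta\int w(\nu)\sinc(\delta\nu-h)\sinc(\delta\nu-l)\,d\nu,\qquad |h|,|l|\le N .
\label{eq:A}
\end{equation}

\head{Theorem 4}{Linear system approximation of $C^\ast$}
\emph{For every $N$, the matrix $\bA$ is invertible. Set $x_0=\frac\delta2\{\bA^{-1}\}_{00}$ and $C_N=2x_0/(1+x_0)$. Then $C=C_0\le C_1\le C_2\le\cdots$, and $C_N\to C^\ast$.}\ethm

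\section{Proofs of Theorems 1--4 via Double Counting}
\label{sec:proofs}

\subsection{Proof of Theorem 1}

By Lemma~2 we may use the stationary start. Let $\phi\ge0$ be a bounded Borel function on $J$, and give the pair $(i,j)$ the weight $\phi(T_j-S_i)$. Only admissible pairs can have nonzero weight. By (R2), for $x>0$,
\begin{equation}
\E\sum_{i:\,S_i\le x}\ \sum_j\phi(T_j-S_i)=\int_0^x\!\!\int_0^\infty\phi(t-s)\,dt\,ds=x\int\phi .
\label{eq:all}
\end{equation}

Fix $n\ge1$, and let $G_n$ be the set of greedy pairs $(a,b)$ with $S_a\le n$. By~(\ref{eq:all}), the mean measure of their delays is at most $n$ times Lebesgue measure on $J$. So there is a function $g_n:J\to[0,1]$ such that, for all $\phi$ as above,
\begin{equation}
\E\sum_{(a,b)\in G_n}\phi(T_b-S_a)=n\,\langle g_n,\phi\rangle .
\label{eq:gn}
\end{equation}
Taking $\phi=1$ on $J$, Lemmas~1a) and~2 give $\int g_n=\E[M(n)]/n\to C^\ast$.

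Now fix $(a,b)$ and condition on $S_1,\dots,S_a,T_1,\dots,T_b$. This determines $D=T_b-S_a$ and, by Lemma~1c), whether $(a,b)\in G_n$. The later interarrivals are independent of the conditioning. Hence the points $T_j-T_b$ ($j>b$) have mean density $\rho$, and so do the points $S_i-S_a$ ($i>a$). The conditional mean weight of the hook of $(a,b)$ is therefore
\[
\phi(D)+\int_0^\infty\phi(D+y)\rho(y)\,dy+\int_0^\infty\phi(D-y)\rho(y)\,dy=(L\phi)(D).
\]
Sum over $(a,b)$ and apply~(\ref{eq:gn}) to the restriction of $L\phi$ to $J$. The hooks of the pairs in $G_n$ have total mean weight $n\langle g_n,L\phi\rangle$.

By Lemma~1b), these hooks are disjoint and cover all admissible pairs with $S_i\le n$. Every admissible pair in them has $S_i\le n+\delta$, because in the hook of $(a,b)$ either $i=a$ or $S_i\le T_b\le S_a+\delta$. Comparing with~(\ref{eq:all}) at $x=n$ and $x=n+\delta$ gives
\begin{equation}
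\int\phi\ \le\ \langle g_n,L\phi\rangle\ \le\ \Big(1+\frac\delta n\Big)\int\phi .
\label{eq:sandwich}
\end{equation}

A subsequence of $(g_n)$ converges weakly in $L^2(J)$ to some $g:J\to[0,1]$. Then $\int g=C^\ast$, and~(\ref{eq:sandwich}) gives $\langle Lg,\phi\rangle=\langle g,L\phi\rangle=\int\phi$ for every $\phi$. Thus $Lg=1$ almost everywhere on $J$. If $\tilde g\in L^2(J)$ is any solution, then $\int\tilde g=\langle\tilde g,Lg\rangle=\langle L\tilde g,g\rangle=\int g$.\epf

\subsection{Proof of Theorem 2}

It remains to take Fourier transforms. We use the following classical formula (see~\cite{FellerOrey}), whose proof is included in Appendix~\ref{app:fourier}.

\head{Lemma 3}{Transform of the renewal kernel}
\emph{For compactly supported $\phi,\psi\in L^2$,
\begin{equation}
B(\phi,\psi)=\hat\phi(0)\overline{\hat\psi(0)}+\int\hat\phi(\nu)\overline{\hat\psi(\nu)}\,w(\nu)\,d\nu,
\label{eq:FO}
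\end{equation}
and the integral converges absolutely.}\ethm

Since $w>0$, the form $B$ is an inner product on $L^2(J)$. In particular, a function $\omega\in L^2(J)$ is determined by the values of $L\omega$ on $J$, and $g$ is unique.

Let $\psi_f(t)=e^{-\ii2\pi f(t-\delta/2)}$ for $t\in J$. The functions $\Omega$ considered in the theorem are those of the form $\Omega(f)=\langle\omega,\psi_f\rangle$ with $\omega\in L^2(J)$. We have
\[
\hat\omega(\nu)=e^{\ii\pi\delta\nu}\,\Omega(\nu),\qquad
\hat\psi_f(\nu)=e^{\ii\pi\delta\nu}\,\delta\sinc[\delta(f-\nu)],\qquad
\langle1,\psi_f\rangle=\delta\sinc(\delta f).
\]
Insert $\omega$ and $\psi_f$ in~(\ref{eq:FO}). By Parseval's formula, the term $1$ in the definition of $w$ contributes $\Omega(f)$. So the left side of~(\ref{eq:freq}) equals $\langle L\omega-\Omega(0),\psi_f\rangle$, while the right side equals $\langle(1-\Omega(0))/2,\psi_f\rangle$. By uniqueness of Fourier transforms, (\ref{eq:freq}) is equivalent to
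\[
L\omega=\frac{1+\Omega(0)}{2}\quad\text{on }J,\qquad\text{where }\Omega(0)=\int\omega .
\]
By Theorem~1, this holds exactly when $\omega=cg$ with $2c=1+cC^\ast$, that is, when $\omega=g/(2-C^\ast)$. Hence the solution exists and is unique, and $\Omega(0)=C^\ast/(2-C^\ast)$. Solving for $C^\ast$ finishes the proof.\epf

\subsection{Proof of Theorem 3}

The function $w$ is continuous and positive away from $0$, and tends to $1$ at infinity. We also have $|1-K(\nu)|\le2\pi|\nu|$ and $1-|K(\nu)|^2=\E[1-\cos2\pi\nu(X_1-Y_1)]$. Fatou's lemma gives $\liminf_{\nu\to0}w(\nu)\ge\frac12\E[(X_1-Y_1)^2]>0$. Thus $\kappa>0$.

On $J$ we have $L1_J=q$. Put $u=g-1_J/q_0$, so that $Lu=1-q/q_0$ on $J$. Expanding,
\[
B(u,u)=C^\ast-\frac{2\delta}{q_0}+\frac{\delta q_0}{q_0^2}=C^\ast-C .
\]
This is nonnegative, and it vanishes exactly when $u=0$, that is, when $q=q_0$ on $J$. With norms taken in $L^2(J)$, Lemma~3 and the Cauchy--Schwarz inequality give $\kappa\|u\|^2\le B(u,u)\le\|Lu\|\,\|u\|$. Hence $B(u,u)\le\|Lu\|^2/\kappa$, which is~(\ref{eq:error}).\epf

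\subsection{Proof of Corollary 1}

Since $1\le q\le1+2m(\delta)$ on $J$, we get $C\sim\delta$ and $C^\ast-C\le4\delta\,m(\delta)^2/\kappa=o(\delta)$ as $\delta\to0$.

If $\gamma<\infty$, then $\varepsilon(t)=m(t)-t-(\gamma-1)/2$ tends to zero by (R3), and $q(t)=\delta+\gamma+\varepsilon(t)+\varepsilon(\delta-t)$. As $\delta\to\infty$ we obtain $q_0=\delta+\gamma+o(1)$, so $1-C\sim\gamma/\delta$. Moreover,
\[
\int_0^\delta(q-q_0)^2\le\int_0^\delta(q-\delta-\gamma)^2\le4\int_0^\delta\varepsilon^2=o(\delta).
\]
By~(\ref{eq:error}), $C^\ast-C=o(1/\delta)$.\epf

\subsection{Proof of Theorem 4}

The shifted sinc functions are linearly independent and $w>0$, so $\bA$ is positive definite. Let $(x_l)$ solve $\sum_lA_{hl}x_l=\frac\delta2I_h$. Its central entry is the number $x_0>0$ of the statement.

Write $e_l=\psi_{l/\delta}$, and let $V_N$ be the span of $\{e_l:|l|\le N\}$. Lemma~3 gives $B(e_l,e_h)=\delta\,(A_{hl}+\frac\delta2I_hI_l)$. Consequently the function
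\[
p_N=\frac{2}{\delta(1+x_0)}\sum_{|l|\le N}x_le_l
\]
satisfies $B(p_N,e_h)=\delta I_h=B(g,e_h)$ for $|h|\le N$. It is therefore the $B$-orthogonal projection of $g$ on $V_N$. Since $\int p_N=C_N$ and $Lg=1$ on $J$,
\[
C^\ast-C_N=B(g-p_N,g)=\min_{p\in V_N}B(g-p,g-p).
\]
The spaces $V_N$ increase, their union is dense in $L^2(J)$, and $B$ is bounded. So the right side decreases to zero. Finally, $p_0=1_J/q_0$, which gives $C_0=C$.\epf

\section{Examples}
\label{sec:ex}

\begin{itemize}
\item \emph{Poisson traffic.} Here $\rho=1$, so $g=1/(1+\delta)$ and $C^\ast=\delta/(1+\delta)$, the value found in~\cite{HeTong}.

\item \emph{Erlang traffic of order two.} For $k(t)=4te^{-2t}$ we have $\rho(t)=1-e^{-4t}$. With $v(t)=\int_Je^{-4|t-s|}g(s)\,ds$, equation~(\ref{eq:main}) reads $g=v+1-C^\ast$. Also $v''=16v-8g$ on $J$, with $v'(0)=4v(0)$ and $v'(\delta)=-4v(\delta)$. Solving, and then integrating over $J$, gives
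\[
\frac{g(t)}{1-C^\ast}=2-\frac{\cosh(\sqrt2\,(2t-\delta))}{\cosh(\sqrt2\,\delta)+\sinh(\sqrt2\,\delta)/\sqrt2},
\qquad
\frac{C^\ast}{1-C^\ast}=2\delta-\frac{1}{1+\sqrt2\coth(\sqrt2\,\delta)} .
\]
At $\delta=1$ we get $C^\ast\approx0.6175$, against the lower bound $C\approx0.6163$.
\end{itemize}

\section{Conclusion}
\label{sec:concl}

Each greedy match accounts for one hook of admissible pairs, and the two arms of the hook are fresh renewal processes. This is why the renewal function governs the embedding capacity, and it leads directly to the exact equation of~\cite{MMHT}. The function $g/C^\ast$ is the limiting density of the delays of the matched pairs. The closed form~(\ref{eq:C}) treats these delays as uniform, and its error is quadratic in the deviation of $g$ from a constant. This helps to explain the accuracy observed in~\cite{MMHT}.

\appendices

\section{Proof of Lemma 2}
\label{app:limit}

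We use two standard theorems. The Hewitt--Savage law~\cite{HS} says that a measurable function of an i.i.d.\ sequence that is unchanged by finite permutations is almost surely constant. Kingman's theorem~\cite{Kingman} concerns nonnegative integrable variables $M(s,t)$, indexed by integers $0\le s<t$. If $M(s,u)\le M(s,t)+M(t,u)$, and the joint law is unchanged when all indices are increased by one, then $M(0,n)/n$ converges almost surely and in mean.

Let $\Lambda=\limsup_{t\to\infty}M(t)/t$. It lies in $[0,1]$ almost surely, since $M(t)\le N_\cS(t)$. Deleting a point of either process changes $M(t)$ by at most one. So $\Lambda$ is unaffected by altering finitely many points. It is also unaffected by translating both processes together.

Take a deterministic start with $T_1-S_1=z$. Permuting finitely many of the pairs $(X_i,Y_i)$ moves only finitely many points. By the Hewitt--Savage law, $\Lambda$ is almost surely equal to its mean $\ell(z)$, a bounded measurable function of $z$. Deleting $T_1$ gives the same model with offset $z+Y_1$, so for every $z$,
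\[
\ell(z+Y_1)=\ell(z)\quad\text{almost surely}.
\]
Averaging gives $\ell(z)=\int\ell(z+y)k(y)\,dy$, so $\ell$ is continuous. The displayed identity then makes every point in the support of the law of $Y_1$ a period of $\ell$. That support has no isolated points, so $\ell$ has arbitrarily small periods and is constant. Conditioning on $(S_1,T_1)$, we see that $\Lambda$ is almost surely the same constant for every start. The same argument applies to $\liminf M(t)/t$.

Under the stationary start, Kingman's theorem applies to $M(s,t)$; subadditivity follows by splitting a flow in two. As $M(t)$ is monotone, the upper and lower constants have a common value $c$. Thus $M(t)/t\to c$ almost surely for every start, and $\E[M(n)]/n\to c$ for the stationary one.

Every policy has $N_\cZ(t)\le N_\cW(t)\le M(t)$. By Lemma~1a), BGM has $N_\cW(t)=M(t)$ and $N_\cZ(t)\ge M(t-\delta)$. By (R1), no efficiency exceeds $c$, and BGM has efficiency $c$. Hence $C^\ast=c$.\epf

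\section{Proof of Lemma 3}
\label{app:fourier}

For $0<\theta<1$, define $B_\theta$ like $B$, with the integrable kernel $\sum_{n\ge1}\theta^nk^{*n}$ in place of $\rho$. Parseval's formula gives
\[
B_\theta(\phi,\psi)=\int\hat\phi\,\overline{\hat\psi}\,w_\theta\,d\nu,\qquad
w_\theta=1+2\,\Re\Big\{\frac{\theta K}{1-\theta K}\Big\}=\frac{1-\theta^2|K|^2}{|1-\theta K|^2}>0 .
\]
Let $\theta\uparrow1$. Then $B_\theta(\phi,\psi)\to B(\phi,\psi)$ by dominated convergence. Outside any neighborhood of $0$ we have $\sup|K|<1$, by the Riemann--Lebesgue lemma. There $w$ is bounded and $w_\theta\to w$ uniformly.

The transform of $1_{[0,1/2]}$ has no zero in $[-1,1]$. Taking this function for $\phi$ and $\psi$ shows that $\int_{-1}^1w_\theta$ stays bounded. Along a subsequence, the measures $w_\theta\,d\nu$ on $[-1,1]$ therefore converge weakly to a finite measure. The limit must be $w\,d\nu$ plus an atom of some mass $\alpha$ at $0$. In particular, $w$ is locally integrable. Since $\hat\phi\,\overline{\hat\psi}$ is continuous and integrable, we obtain~(\ref{eq:FO}) with the factor $\alpha$ in front of its first term.

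To find $\alpha$, take $\phi=\psi=x^{-1}1_{[0,x]}$:
\[
\frac1x+\frac{2}{x^2}\int_0^xm(t)\,dt=\alpha+\int\sinc^2(x\nu)\,w(\nu)\,d\nu .
\]
As $x\to\infty$, the left side tends to $1$ by (R1). The last integral tends to $0$ by dominated convergence, since $\sinc^2(x\nu)\le\min(1,\nu^{-2})$ for $x\ge1$. Hence $\alpha=1$.\epf

\end{document}
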